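# Optimal data movement in flash memory by partial sums

Claude

*Autonomous unpublished manuscript*

## Abstract

Jiang, Mateescu, Yaakobi, Bruck, Siegel, Vardy and Wolf proved that the pages of $n$ flash blocks can be permuted arbitrarily, without ever losing data, using one spare block and at most $2n-1$ block erasures. They also characterized the optimum for each instance. Their proof uses Hall's theorem and Vandermonde matrices over a sufficiently large finite field.

We give a one-page proof that uses only the cycle notation of a permutation and telescoping sums. It attains the optimum for every instance and every page size, with XOR as the only operation. We also give a one-paragraph proof that computing the optimum is NP-hard.

## 1. The theorem

A memory has $n\ge2$ data blocks $B_1,\dots,B_n$ and one initially blank spare block $B_0$. Each block has $m\ge1$ pages of $r\ge1$ bits. The data blocks hold $N=nm$ *items*, one per page, with arbitrary values $x_1,\dots,x_N\in\{0,1\}^r$.

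An *instance* is a permutation of these $N$ pages, which gives each item a destination page. Item $k$ starts in block $B_{s(k)}$ and is bound for block $B_{d(k)}$. As in [1], we assume that every data block sends at least one item to another block.

A *solution* is a sequence of operations, depending on the instance but not on the values $x_k$. Each operation either erases a whole block or writes into a blank page some function of the current memory contents. At every moment, the memory contents must determine all of $x_1,\dots,x_N$. At the end, every item must be in its destination page and $B_0$ must be blank.

We may label the data blocks in any order. For $0\le y\le n-2$, a labelling is *$y$-canonical* if every item $k$ satisfies

$$d(k)>y\quad\Longrightarrow\quad s(k)\le d(k)+1. \tag{1}$$

This is the "canonical labelling with parameter $y$" of [1]. Every labelling is $(n-2)$-canonical.

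**Theorem.** *Let $0\le y\le n-2$.*

*(a) Given a $y$-canonical labelling, there is a solution with exactly $n+y+1$ erasures. It erases each block once or twice, and each page it writes is an XOR of currently stored pages.*

*(b) Every solution has at least $n+1$ erasures. If some solution has at most $n+y+1$ erasures, then a $y$-canonical labelling exists.*

*(c) In particular, $2n-1$ erasures always suffice, and this is less than twice the optimum. For every $m\ge n-1$, some instance needs $2n-1$ erasures.*

This contains Theorems 3 and 4 of [1] and their consequences, with no assumption on the page size. The substance is in part (a).

## 2. Earlier proofs and what is new

**Earlier proofs.** The proof in [1] first applies Hall's theorem repeatedly to split the items into $m$ classes. Each class has one item leaving and one item entering each block. It then protects each class by Vandermonde parities over $\mathrm{GF}(2^r)$, which requires $2^r>n$, and checks that three families of matrices are invertible. One can drop Hall's theorem from this argument by coding all the items together, but the field must then have about $nm$ elements. A separate algorithm in [1] uses only XOR, but takes $2n$ erasures.

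Jiang, Langberg, Mateescu and Bruck [2, 3] later gave optimal algorithms of low coding complexity, with coding over $\mathrm{GF}(2)$. I therefore do not claim the XOR-only statement as new. As I recall their construction, it keeps the decomposition into classes, builds $y+1$ chains of items in each class, and then modifies the chain sums according to the cycles of an auxiliary permutation. I have been able to recheck only the abstracts of [2, 3], and no proof below depends on those papers.

**What is new.** The contribution is the code and the proof in Section 3.

- All $nm$ items are handled together, so there is no matching theorem and no reduction to $m=1$.
- All parities are given by one formula, a partial sum along a cycle. There is no field multiplication, matrix or determinant.
- One decoding rule serves throughout. A missing item is the only unknown in a sum obtained from at most two stored parities.

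The reduction in Section 5 also avoids the exchange argument and case analysis in [1, Theorem 5].

**What is borrowed.** The erasure schedule and the counting argument for (b) and (c) come from [1]. XOR coding along cycles with a distinguished extreme element appears in [1, Algorithm 2]. I recall from [2, 3] the idea of linking an item bound for $B_i$ to an item starting in $B_{i+1}$. Storing the sum of a whole cycle is a standard device for permuting variables in place [4, Section 2].

## 3. Proof of part (a)

Number the items $1,\dots,N$ block by block, so that $s(k)=\lceil k/m\rceil$.

### The code

Let $i\mapsto i^+$ be the permutation of $\{1,\dots,n\}$ that fixes $1,\dots,y$ and rotates the rest:

$$y+1\mapsto y+2\mapsto\cdots\mapsto n\mapsto y+1 .$$

If item $k$ is bound for the $j$th page of $B_i$, let $\sigma(k)$ be the item that starts in the $j$th page of $B_{i^+}$. Then $\sigma$ is a permutation of the items, and

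$$s(\sigma(k))=d(k)^+. \tag{2}$$

Write each cycle of $\sigma$ as a list $(c,\sigma(c),\sigma^2(c),\dots)$ beginning with its smallest item. Define the *parity* of item $k$ by

$$P_k=\text{the XOR of the values from } k \text{ to the end of its list, inclusive.}$$

### The schedule

First write into $B_0$ the $m$ parities $P_k$ with $s(k)=1$. Then run three phases.

1. For $i=1,\dots,y$: erase $B_i$ and write into it the $m$ parities $P_k$ with $s(k)=i+1$.
2. For $i=y+1,\dots,n$: erase $B_i$ and write its final contents.
3. For $i=y,\dots,1$: erase $B_i$ and write its final contents.

Finally erase $B_0$. Phases 1 and 3 are empty if $y=0$.

The blocks $B_1,\dots,B_y$ are erased twice and the others once, for a total of $n+y+1$ erasures. Writing destroys nothing, and every value written is an XOR of items. So it suffices to show that, just after each erasure in the three phases, every item is an XOR of stored pages.

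### Recovery

Consider the moment just after $B_i$ is erased. Call item $k$ *marked* if its parity $P_k$ has been written and not yet erased. Call it *missing* if its original copy has been erased and its final copy has not yet been written. The schedule gives the following table.

| Phase | $k$ is marked iff | $k$ is missing iff |
|---|---|---|
| 1 | $s(k)\le i$ | $s(k)\le i$ |
| 2 | $s(k)\le y+1$ | $s(k)\le i$ and $d(k)\notin\{y+1,\dots,i-1\}$ |
| 3 | $s(k)\le i$ | $d(k)\le i$ |

**Claim.** *If $u$ and $v=\sigma^j(u)$ are both missing, where $j\ge1$, then one of $\sigma(u),\dots,\sigma^j(u)$ is marked.*

*Proof.* In phase 1, $v$ is marked. In phase 3, $\sigma(u)$ is marked, since $d(u)\le i\le y$ and so $s(\sigma(u))=d(u)\le i$ by (2).

In phase 2, suppose that none of these items is marked. Then each $k\in\{u,\sigma(u),\dots,\sigma^{j-1}(u)\}$ has $d(k)^+>y+1$ by (2), which forces $y<d(k)<n$. By (2) and (1),

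$$s(\sigma(k))=d(k)+1\ge s(k).$$

Since $u$ is missing and $d(u)>y$, we have $d(u)\ge i$. Hence $s(v)\ge s(\sigma(u))=d(u)+1>i$. So $v$ is not missing, a contradiction. ∎

Now let $u$ be missing. The claim, applied once around the cycle from $u$ back to $u$, shows that this cycle has a marked item. The marked items form an initial segment of $1,\dots,N$, so the first item of the cycle's list is marked.

Cut the list into *runs* by starting a new run at each marked item. By the claim, $u$ is the only missing item in its run. Suppose this run starts at $k$ and the next starts at $\ell$. Then the XOR of the values in the run is

$$P_k\oplus P_\ell ,$$

or just $P_k$ if there is no next run. These parities are stored, and so are all the other items of the run. XORing them together gives $x_u$. This proves (a). ∎

### An example

Let $n=4$, $m=2$ and $y=1$. Suppose the blocks

$$(1,2),\ (3,4),\ (5,6),\ (7,8)\qquad\text{must become}\qquad(7,3),\ (1,5),\ (4,8),\ (2,6).$$

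Then $\sigma=(1\;5\;6\;4\;7)(2\;3)(8)$. Block $B_0$ receives

$$P_1=x_1\oplus x_5\oplus x_6\oplus x_4\oplus x_7,\qquad P_2=x_2\oplus x_3,$$

and $B_1$ temporarily receives $P_3=x_3$ and $P_4=x_4\oplus x_7$. The runs are shown below, with the missing items in bold. Item 8 is never missing.

| Just erased | Runs |
|---|---|
| $B_1$ | [**1** 5 6 4 7], [**2** 3] |
| $B_2$ | [**1** 5 6], [**4** 7], [**2**], [**3**] |
| $B_3$ | [1 5 **6**], [**4** 7], [**2**], [**3**] |
| $B_4$ | [1 5 **6**], [4 **7**], [**2**], [**3**] |
| $B_1$ again | [1 5 6 4 **7**], [2 **3**] |

## 4. Proof of parts (b) and (c)

This is the counting argument of [1], included for completeness. In any solution:

> $(*)$ Just after an erasure, all $N$ pages of the other $n$ blocks are written, and no two of them are copies of the same item.

Otherwise the memory would have at most $2^{r(N-1)}$ possible states at that moment, too few to determine the data.

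**(b)** Every data block is erased, because one of its pages must change. By $(*)$, the block $B_0$ is full when a data block is first erased, so it too must be erased later. This gives at least $n+1$ erasures.

If there are at most $n+y+1$ erasures, then at least $n-y$ data blocks are erased exactly once. Label $n-y$ of these $B_{y+1},\dots,B_n$ in order of erasure, and label the other data blocks arbitrarily.

Suppose an item $k$ violates (1), so that $i=d(k)>y$ and $s(k)\ge i+2$. Consider the moment just after $B_{i+1}$ is erased. Block $B_{s(k)}$ has not been erased, so it still holds $x_k$. Block $B_i$ is full by $(*)$ and will not be erased again, so it already holds its final contents, including $x_k$. These two copies contradict $(*)$. ∎

**(c)** Part (a) with $y=n-2$ gives $2n-1<2(n+1)$ erasures.

For $m\ge n-1$, let every two data blocks exchange one page, and let all other pages stay in place. If $n\ge3$, then under any labelling some item goes from $B_n$ to $B_{n-2}$. So no labelling is $(n-3)$-canonical, and (b) rules out solutions with at most $2n-2$ erasures. If $n=2$, then (b) already gives the lower bound $n+1=2n-1$. ∎

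## 5. Computing the optimum is NP-hard

By the theorem, the minimum number of erasures is $n+y^*+1$, where $y^*$ is the least $y$ for which a $y$-canonical labelling exists.

**Corollary** ([1, Theorem 5]). *Computing the minimum number of erasures is NP-hard.*

*Proof.* Let $G$ be a simple graph with at least one vertex and with independence number $\alpha$. Create two data blocks for each vertex, so that $n=2|V(G)|$, and take $m=n-1$. Call two distinct blocks *adjacent* if their vertices are equal or adjacent. Let each adjacent pair exchange one page, and let all other pages stay in place. By (1), a labelling is $y$-canonical exactly when nonconsecutive members of the list $B_{y+1},\dots,B_n$ are nonadjacent. A maximum independent set gives such a list of length $2\alpha$, by placing the two blocks of each vertex side by side. No such list is longer, because its first, third, fifth, … members belong to distinct, pairwise nonadjacent vertices. Thus $y^*=n-2\alpha$, and the optimum is $2n-2\alpha+1$. This determines $\alpha$, which is NP-hard to compute [5]. ∎

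## 6. Remarks on cost

These remarks are not needed for the theorem.

**Constructing the code.** Given the labelling, the lists take $O(nm)$ index operations to find: scan $k=1,\dots,N$ and trace the cycle of each item not yet seen. This replaces the matching decomposition, for which [1] gives the bound $O(n^2m^2)$.

**Keeping the sums short.** A cycle of $\sigma$ can have more than $n$ items, whereas a class in [1] has exactly $n$. Long cycles are easily avoided, since the proof works for any permutation satisfying (2). If a cycle contains items $a\ne b$ with $s(a)=s(b)$, replace $\sigma$ by $(a\;b)\circ\sigma$. This preserves (2) and splits the cycle in two.

Repeat until the items of each cycle have distinct sources. By (2), they then also have distinct destinations. Each block therefore holds at most one item or parity from any given cycle. Decoding stays within one cycle, so every page written is an XOR of at most $n$ stored pages.

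## References

[1] A. Jiang, R. Mateescu, E. Yaakobi, J. Bruck, P. H. Siegel, A. Vardy and J. K. Wolf, "Storage coding for wear leveling in flash memories," *IEEE Transactions on Information Theory*, vol. 56, no. 10, 2010. arXiv:0911.3992. Theorem numbers refer to the arXiv version.

[2] A. Jiang, M. Langberg, R. Mateescu and J. Bruck, "Data movement in flash memories," *Proc. Allerton Conference on Communication, Control, and Computing*, 2009.

[3] A. Jiang, M. Langberg, R. Mateescu and J. Bruck, "Data movement and aggregation in flash memories," *Proc. IEEE International Symposium on Information Theory*, 2010.

[4] S. Burckel, E. Gioan and E. Thomé, "Computation with no memory, and rearrangeable multicast networks," *Discrete Mathematics and Theoretical Computer Science*, 2014. arXiv:1310.5380.

[5] R. M. Karp, "Reducibility among combinatorial problems," in *Complexity of Computer Computations*, Plenum, 1972, pp. 85–103.
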